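\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\ee}{\mathrm e}
\newcommand{\bth}{\bs\theta}
\newcommand{\vt}{\vartheta}

\title[Optimal Error of Amortized Boundary Detection]
{The Optimal Error of Amortized Bayesian Boundary Detection on Spatial Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

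\begin{document}

\begin{abstract}
Amortized inference replaces a separate posterior computation for each disease
map by one network trained on simulations. Aiello and Banerjee split the
Kullback--Leibler error of such a network into a representation loss and a
density-approximation error, but leave the size of the first term undetermined.
We find its optimal order for their Poisson--DAGAR boundary model, under their
priors. The infimum of the error over permutation-invariant encoders equals the
information carried by the ordering of the areas. This quantity lies between two
positive constants, uniformly in the number $N\ge3$ of areas, both on the random
Delaunay maps used for training and on all connected maps of bounded degree.
Exact posterior recovery is therefore impossible, even asymptotically, and the
boundary probabilities retain a nonvanishing total error. The loss nevertheless
stays bounded while the information in the data grows like $\frac52\log N$.
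One additional feature, the position of each area in the ordering, reduces the
infimum to zero.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Boundary detection asks across which borders of a disease map the smoothing of
risk should stop. In the approach of \citet{lee2012}, a border is cut when a
covariate differs enough between its two sides. \citet{aiello2026} combine this
rule with the directed acyclic graph autoregressive (DAGAR) prior of
\citet{datta2019} and fit the model by amortized Bayesian inference
\citep{radev2022}. A permutation-invariant encoder \citep{lee2019} compresses
a map of any size, and a conditional flow turns the result into an approximate
posterior.

Their theoretical result, Proposition~3.1, writes the expected
Kullback--Leibler (KL) error as the information discarded by the encoder plus
the error of the flow. Its corollary gives exact recovery when the encoder is
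sufficient and the flow is exact. Neither statement says whether the first term
can vanish or how it behaves on large maps, and the authors note that their
experiments cannot separate the two terms. They also point out that the DAGAR
prior depends on an ordering of the areas although the encoder is invariant.
We quantify the consequences of this mismatch.

Recent theory for learned summaries concerns other settings. \citet{li2026}
prove finite-sample guarantees for jointly trained encoders and posterior
estimators, with applications to independent observations. \citet{jiang2026}
show that Deep Sets of growing width recover the full Fisher information in
regular independent models. \citet{bansal2026} give the decomposition for
randomized summaries and show that bounded loss requires
$\frac d2\log n-O(1)$ nats in regular $d$-parameter models. That an incorrectly
imposed invariance creates an irreducible error is known for classification and
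regression \citep{wang2023}. For DAGAR itself, \citet[Section~2.4]{datta2019}
compare precision matrices with their average over orderings on paths and
grids. These results do not bound the posterior loss in the boundary model,
whose counts are dependent and whose likelihood is discontinuous in the boundary
parameter.

We make three contributions. First, we refine the decomposition by isolating a
term that does not depend on the network, and we show that this term is exactly
the infimum of the error. Second, we bound it below by a positive constant for
every map size, and we show that part of the loss falls on the boundary
probabilities. Third, we prove a matching upper bound, without truncating the
priors and without any assumption that spatial dependence is weak.

Section~\ref{sec:model} describes the model and the questions,
Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion}
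discusses their scope. The Supplementary Material contains the proofs.

\section{Spatial boundary model and inferential questions}
\label{sec:model}

\subsection{The Poisson--DAGAR model}

We use the model of \citet{aiello2026}. Let $G$ be a connected graph with
$N\ge3$ vertices and $m$ edges. Area $i$ has a covariate $x_i\sim\mathcal N(0,1)$
and an exposure $e_i$, all independent. The exposures have a common density on
$[2,\infty)$; in their simulator it is log-uniform on $[2,30000]$. For an edge
$f=\{i,j\}$ put $\zeta_f=|x_i-x_j|$, and let $Z$ be the median of these
dissimilarities. The boundary parameter is $\eta=u\log2/Z$ with $0<u<1$. An edge
is removed when $\eta\zeta_f>\log2$, that is, when $\zeta_f$ exceeds the
threshold
\[
t=Z/u .
\]
Write $K$ for the number of removed edges. Together, $\bs x$ and $K$ determine
the retained graph.

Given an ordering $\pi$ of the areas, let $\mathcal N(i)$ be the set of retained
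neighbors that precede $i$, and let $n_i=|\mathcal N(i)|$. With independent
standard normal innovations $\varepsilon_i$, the DAGAR field is
\begin{equation}\label{eq:dagar}
w_i=b_i\sum_{j\in\mathcal N(i)}w_j+\sqrt{s\kappa_i}\,\varepsilon_i,\qquad
b_i=\frac{\rho}{1+(n_i-1)\rho^2},\qquad
\kappa_i=\frac{1-\rho^2}{1+(n_i-1)\rho^2}.
\end{equation}
Given the field, the counts are independent, with
$y_i\sim\operatorname{Pois}(e_i\ee^{\beta+w_i})$. The intercept $\beta$ has a
centered normal prior, the variance $s$ has a half-normal prior, and $\rho$ and
$u$ are uniform on $(0,1)$. These four parameters are independent of each other
and of $(G,\bs x,\bs e,\pi)$. We write $\vt=(\beta,s,\rho)$, denote its prior by
$\Pi$, and put $\bth=(\vt,u)$. This is the vector targeted by the flow. Passing
from $u$ to $\eta$ for a given dataset does not change KL divergences.

\subsection{Maps and their representation}

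We consider two classes of maps. A \emph{bounded-degree map} is any connected
graph with maximum degree at most $\Delta$. A \emph{Delaunay map} is the Delaunay
triangulation of $N$ independent uniform points in a square, as in the training
simulator. That simulator orders the areas by their indices, which are
exchangeable. Equivalently, $\pi$ is uniform and independent of the map, and we
make this assumption for both classes. Put
\[
\cY=(G,\bs x,\bs e,\bs y),\qquad \cD=(\cY,\pi).
\]
Thus $\cD$ is the full dataset and $\cY$ is the map without its ordering.

The encoder receives an unordered collection $\cS(\cD)$ of feature vectors, one
per area, computed from $\cY$ in a way that commutes with relabeling. We use only
the following entries: the standardized covariate, $y_i$, $e_i$, the residual
$r_i=\log(y_i+0.5)-\log e_i$, the degree $d_i$ in $G$, and the mean $\bar r_i$ of
the residuals of the neighbors of $i$ in $G$. The representation is
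$\bs z=h(\cS(\cD))$, and the approximate posterior is a conditional density
$q(\bth\mid\bs z)$. Its error is
\[
\mathcal E(h,q)=\E\KL\{p(\bth\mid\cD)\,\Vert\,q(\bth\mid\bs z)\}.
\]
Proposition~3.1 of \citet{aiello2026} is the identity
\begin{equation}\label{eq:source}
\mathcal E(h,q)=I(\bth;\cD\mid\bs z)
+\E\KL\{p(\bth\mid\bs z)\,\Vert\,q(\bth\mid\bs z)\}.
\end{equation}
We ask how small the right-hand side can be made, how the answer depends on $N$,
and whether the loss affects the boundary probabilities
$p_f=\Pr(\zeta_f>t\mid\cD)$.

\section{Optimal error of the amortized posterior approximation}
\label{sec:results}

\subsection{Main result}

Define the \emph{ordering loss}
\[
\Omega=I(\bth;\pi\mid\cY)=I(\bth;\cD)-I(\bth;\cY).
\]
Throughout, $c$ and $C$ are positive constants that may change from line to line.
They and the integer $N_0$ may depend on the two prior scales, the exposure law
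and $\Delta$, but not otherwise on the graph or on $N$. For Delaunay maps there is
no dependence on $\Delta$.

\begin{theorem}[Optimal approximation error]\label{thm:main}
The following hold for bounded-degree maps and for Delaunay maps, with $N\ge3$.
\begin{enumerate}
\item[(a)] For every encoder $h$ and conditional density $q$,
\begin{equation}\label{eq:three}
\mathcal E(h,q)=\Omega+I(\bth;\cY\mid\bs z)
+\E\KL\{p(\bth\mid\bs z)\,\Vert\,q(\bth\mid\bs z)\}.
\end{equation}
For any fixed output dimension, the infimum of $\mathcal E(h,q)$ over continuous
permutation-invariant $h$ and all conditional densities $q$ equals $\Omega$. If
the position of each area in $\pi$ is appended to its features, this infimum is
zero.
\item[(b)] The ordering loss satisfies $c\le\Omega\le C$.
\item[(c)] If $N\ge N_0$, then any estimates $\widetilde p_f$ computed from $\cY$
satisfy
\[
\E\sum_f|p_f-\widetilde p_f|\ge c .
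\]
\end{enumerate}
\end{theorem}

The three terms of \eqref{eq:three} are the costs of invariance, of compression
and of density approximation. Only the last two respond to training. By part~(b),
the sufficiency hypothesis in the exact-recovery corollary of \citet{aiello2026}
fails for every encoder and every map size. The lower bounds apply to all
functions of $\cY$, so they also cover invariant graph neural networks. The upper
bound shows that the unavoidable loss is a vanishing fraction of the information
in the data.

\begin{corollary}[Total information]\label{cor:information}
For both classes of maps, $I(\bth;\cD)$ and $I(\bth;\cY)$ are
$(\frac52+o(1))\log N$ as $N\to\infty$.
\end{corollary}

Since $I(\bth;\bs z)\le I(\cD;\bs z)$, a representation with bounded loss must
carry at least $(\frac52-o(1))\log N$ nats. The corresponding figure for a regular
four-parameter model is $2\log N$ \citep{bansal2026}. The excess comes from the
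threshold, which is estimable at rate $N^{-1}$, as in threshold autoregression
\citep{chan1993}.

\subsection{Bounds on general graphs}

Both classes are handled by one statement about fixed graphs, whose degrees need
not be bounded. Put $\Delta_k=\Delta\log^2(k+3)$, where $\Delta\ge1$. An edge is
\emph{tame} if, for every $k\ge0$, all vertices within distance $k$ of it have
degree at most $\Delta_k$. A connected graph is \emph{tame} if at least three
quarters of its edges are tame; then $N-1\le m\le CN$. Let $W_k$ be the number of
directed self-avoiding paths with $k$ edges, so that $W_0=N$, and set
\[
\cW(G)=\sum_{k\ge0}\frac{W_k}{(k+1)!}.
\]

\begin{proposition}[Fixed graphs]\label{prop:fixed}
Let $G$ be connected, with $N\ge3$. Then
\begin{equation}\label{eq:general}
0<\Omega\le I(\bth;\cD)\le H(K\mid\bs x)+\tfrac32\log\cW(G)+C,
\end{equation}
where $C$ depends only on the priors. If $G$ is tame, then
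\begin{equation}\label{eq:unordered}
I(\bth;\cY)\ge H(K\mid\bs x)+\tfrac32\log N-C,
\end{equation}
and $H(K\mid\bs x)=(1+o(1))\log N$ uniformly in $G$. If also $N\ge N_0$, then all
real-valued functions $q_0,\dots,q_m$ of $\cY$ satisfy
\begin{equation}\label{eq:lower}
\E\sum_{k=0}^m\bigl|\Pr(K=k\mid\cD)-q_k\bigr|\ge c .
\end{equation}
\end{proposition}

\begin{proposition}[Delaunay maps]\label{prop:delaunay}
There are absolute constants $\Delta$ and $C$ such that a Delaunay map satisfies
$\E\,\cW(G)\le CN$ and is tame with probability at least $1-CN^{-3/5}$.
\end{proposition}

The lower bound comes from isolated three-area paths having an edge close to the
threshold. On such a path, the evidence for removing that edge depends on whether
the middle area comes last. The upper bound is harder, because the ordering-free
likelihood mixes $N!$ latent Gaussian models. We avoid this likelihood and work
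with bounded local statistics. Their sensitivity to the parameters is explicit at
$s=\rho=0$, and analytic continuation extends the estimate to the whole range of
the prior.

\section{Discussion}
\label{sec:discussion}

Larger invariant networks and more simulations cannot remove the ordering loss.
One remedy is to supply the ordering as a feature. Another is to use a spatial
prior that has no ordering, such as the order-free DAGAR of \citet{datta2019}.
The proof of Theorem~\ref{thm:main}(a) also shows that the existing handcrafted
features discard nothing relevant except the ordering.

We determine the order of $\Omega$ but not its value. We do not prove that
$\Omega$ converges as $N\to\infty$ on Delaunay maps, and our constants are too
crude to say how much of the discrepancy reported by \citet{aiello2026} is due to
the ordering. The infimum in Theorem~\ref{thm:main}(a) places no limit on network
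size. Finally, we analyze the model as stated in \eqref{eq:dagar}, without the
recentering of the field that appears in their replicated-data checks.

\clearpage
\section*{\Large Supplementary Material}

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theHequation}{S\arabic{equation}}

Section~\ref{supp:main} deduces the main results from
Propositions~\ref{prop:fixed} and~\ref{prop:delaunay}.
Sections~\ref{supp:lower} and~\ref{supp:upper} prove the first proposition, and
Section~\ref{supp:delaunay} proves the second. We list the edges as
$f_1,\dots,f_m$ in decreasing order of dissimilarity and put
$\alpha_k=\Pr(K=k\mid\bs x)$. Given $\bs x$, the threshold has density
$Zt^{-2}\mathbb I(t>Z)$.

\section{Details on the error decomposition}
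\label{supp:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $\bs z$ is a function of $\cY$, the chain rule gives
$I(\bth;\cD\mid\bs z)=I(\bth;\cY\mid\bs z)+\Omega$. With \eqref{eq:source}, this
proves \eqref{eq:three}.

We next show that $\cS=\cS(\cD)$ retains all the information in $\cY$. Given
$(G,\bs y)$, the exposures have a joint density. Hence, almost surely, distinct
sets of areas have distinct sums of residuals. The number $d_i\bar r_i$ then
identifies the neighbors of $i$. So $\cS$ determines the graph, counts, exposures
and standardized covariates up to relabeling. The posterior $p(\bth\mid\cY)$
depends on nothing else, because edge removal depends on $\bs x$ only through the
ratios $\zeta_f/Z$. Thus $I(\bth;\cS)=I(\bth;\cY)$, which is finite by
\eqref{eq:general}.

Mutual information is the supremum of its values over finite measurable
partitions, and it is lower semicontinuous under weak convergence
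\citep[Chapter~4]{polyanskiy2025}. Given $\epsilon>0$, choose a real Borel function
$h_0$ with finite range such that $I(\bth;h_0(\cS))>I(\bth;\cS)-\epsilon$. By the
theorems of Lusin and Tietze, applied on the space of unordered collections,
there are continuous $h_n$ with $h_n(\cS)\to h_0(\cS)$ in probability. Then
$\limsup_n I(\bth;\cY\mid h_n(\cS))\le\epsilon$. Taking
$q=p(\bth\mid\bs z)$ shows that the infimum is $\Omega$. With positions appended,
the features determine the ordering as well, and the same argument gives zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b,c) and Corollary~\ref{cor:information}]
A bounded-degree map is tame and has $\cW(G)\le N\ee^\Delta$. For a Delaunay map,
the information quantities are averages of their values given $G$. On a tame
graph, \eqref{eq:general} and \eqref{eq:unordered} give
\[
\Omega\le\tfrac32\log\{\cW(G)/N\}+C .
\]
On any graph, \eqref{eq:general} gives the same bound, for $I(\bth;\cD)$ as well as
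$\Omega$, with $C\log N$ in place of $C$. Proposition~\ref{prop:delaunay} and
Jensen's inequality now yield the upper bound in (b). The corollary follows from
the same estimates and the asymptotics of $H(K\mid\bs x)$.

For large $N$, a Delaunay map is tame with probability at least $1/2$, so
\eqref{eq:lower} holds for both classes. Apply it with $q_k=\Pr(K=k\mid\cY)$.
Since $K$ is a function of $(\bth,G,\bs x)$, data processing and the inequalities
of Pinsker and Jensen give $\Omega\ge c^2/2$. There are only finitely many graphs
with $N<N_0$, and each has $\Omega>0$. This proves (b).

For (c), note that $p_{f_k}=\Pr(K\ge k\mid\cD)$. Take
$q_k=\widetilde p_{f_k}-\widetilde p_{f_{k+1}}$, with the conventions
$\widetilde p_{f_0}=1$ and $\widetilde p_{f_{m+1}}=0$. The sum in \eqref{eq:lower}
is then at most $2\sum_f|p_f-\widetilde p_f|$.
\end{proof}

\section{Details on the lower bound}
\label{supp:lower}

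\subsection{Strict positivity}

Suppose $\Omega=0$. For almost every $(\bs x,\bs e)$, every $\bs y$ and any two
orderings, the ratio $p(\bs y\mid\bth,\pi)/p(\bs y\mid\bth,\pi')$ is then almost
everywhere constant in $\bth$. Restrict to the values of $u$ for which $K=0$,
which have positive probability. The ratio is continuous in $\vt$ and tends to one
as $\rho\to0$, so it equals one. The first two factorial moments of the counts
determine the covariance of $\bs w$. Hence its precision matrix $Q/s$ does not
depend on the ordering.

Choose a path $o$--$i$--$j$ in $G$. If $o$ and $j$ are not adjacent,
\eqref{eq:dagar} gives
\[
Q_{oj}=\sum_{l:\ o,j\in\mathcal N(l)}b_l^2/\kappa_l .
\]
This is positive when $i$ comes last, and zero when $o$ and $j$ are the last two
vertices. If $o$ and $j$ are adjacent, compare $Q_{ii}$ instead. It equals
$1+d_i\rho^2/(1-\rho^2)$ when $i$ comes last. When $i$ comes first, it equals
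\[
1+\sum_{l\sim i}\frac{\rho^2}{(1-\rho^2)\{1+(n_l-1)\rho^2\}},
\]
which is smaller because $\max(n_o,n_j)\ge2$. Both cases give a contradiction.

\subsection{Edges close to the threshold}

Let $G$ be tame. For each tame edge fix a path $o$--$i$--$j$ such that the edge is
$f=\{i,j\}$. Its three vertices have degree at most $\Delta_1$. Call $f=f_k$
\emph{exposed} if this path, with exactly its two edges, is a connected component
after $f_1,\dots,f_{k-1}$ are removed.

\begin{lemma}\label{lem:exposed}
For $N\ge N_0$, we have
$\E\sum_{k:\,f_k\text{ exposed}}\min(\alpha_{k-1},\alpha_k)\ge c$.
\end{lemma}

\begin{proof}
Fix a tame edge $f$ and assume $3\Delta_1\le m/8$. By Markov's inequality there is
a constant $T\ge1$ for which the following holds with probability at least $1/2$.
All other neighbors of $o,i,j$ have $|x|\le T$; and, among the edges not meeting
$\{o,i,j\}$, at most $m/8$ have dissimilarity above $T$ and at most $m/8$ have
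dissimilarity below $1/T$. Independently, with constant probability,
\[
x_j\in[7T,8T],\qquad x_i\in[11T,12T],\qquad x_o\in[13T,13.5T].
\]
The intersection has probability at least some $p_0>0$. On it, $f$ is exposed,
$\zeta_f\in[3T,5T]$ and $Z\in[1/T,T]$.

Given $x_i-x_j$, the covariate difference across any other edge is normal with
variance at least $3/2$. So the probability that another dissimilarity lies within
$\epsilon/m$ of $\zeta_f$ is at most $C\epsilon$. Fix $\epsilon\le1$ with
$C\epsilon\le p_0/2$. With probability at least $p_0/2$, the edge $f=f_k$ is
exposed and both $\alpha_{k-1}$ and $\alpha_k$ are at least $\epsilon/(36T^3m)$.
Sum over the tame edges.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Condition on $(\bs x,\bs e)$. The expected sum in \eqref{eq:lower} is the entrywise
$\ell^1$ distance between the arrays
\[
\Pr(K=k,\pi,\bs y)\qquad\text{and}\qquad \Pr(\pi,\bs y)\,q_k .
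\]
For fixed $\bs y$, the second array has rank at most one in $(k,\pi)$. We exhibit
many nonsingular $2\times2$ blocks in the first.

Let $f_k$ be exposed. Pair each ordering $\pi'$ in which $i$ follows both $o$ and
$j$ with the ordering $\pi$ obtained by exchanging $i$ with the later of $o$ and
$j$. This gives $N!/3$ disjoint pairs. Let $P_\vt$ and $P'_\vt$ be the laws of
$(y_o,y_i,y_j)$ under $\pi$ and $\pi'$ when $K=k-1$. When $K=k$, the components
are $\{o,i\}$ and $\{j\}$, and the law $P^0_\vt$ of these counts does not depend
on the ordering. Given $\vt$, the remaining counts are independent of these three
and have the same law $R_\vt$ in all four cases. The block with rows $k-1,k$ and
columns $\pi,\pi'$ is therefore
\[
\frac1{N!}\begin{pmatrix}\alpha_{k-1}a&\alpha_{k-1}a'\\ \alpha_ka^0&\alpha_ka^0\end{pmatrix},
\qquad (a,a',a^0)=\int(P_\vt,P'_\vt,P^0_\vt)\,R_\vt\,d\Pi ,
\]
with the mass functions evaluated at $\bs y$.

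The $\ell^1$ distance from a $2\times2$ matrix to any singular matrix is at least
its smaller singular value. This is at least the absolute determinant divided by
the sum of the absolute entries. The block thus contributes at least
\[
\frac{\min(\alpha_{k-1},\alpha_k)}{N!}\cdot\frac{a^0|a-a'|}{a+a'+2a^0}.
\]
For every $L>0$,
\[
\frac{a^0|a-a'|}{a+a'+2a^0}\ge\frac{|a-a'|-(a+a'-La^0)_+}{L+2}.
\]
This is immediate if $a+a'\le La^0$. Otherwise, for fixed $a+a'$, the left side
minus the right side decreases in $|a-a'|$ and is nonnegative at $|a-a'|=a+a'$.

Now use $|a-a'|\ge(a-a')\,\mathbb I(y_o=y_j=0)$ and convexity of the positive
part, and sum over $\bs y$ and the pairs of orderings. The blocks belonging to
$f_k$ contribute at least $\min(\alpha_{k-1},\alpha_k)\gamma_L/\{3(L+2)\}$, where
\[
\gamma_L=\int\Bigl\{(P_\vt-P'_\vt)(y_o=y_j=0)
-\sum_{y_o,y_i,y_j}(P_\vt+P'_\vt-LP^0_\vt)_+\Bigr\}d\Pi .
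\]
Under both orderings, $w_o$ and $w_j$ are centered normal with variance $s$. Their
correlation is $\rho^2$ under $\pi$ and zero under $\pi'$. The conditional
probability of a zero count is strictly decreasing in the field, so the first term
in braces is positive. The second tends to zero as $L\to\infty$, because $P^0_\vt$
is everywhere positive. By dominated convergence we can fix $L$ such that
$\gamma_L$ has positive mean over $(e_o,e_i,e_j)$.

Each entry of the array lies in at most two blocks, and the exposures are
independent of $\bs x$. Lemma~\ref{lem:exposed} completes the proof.
\end{proof}

\section{Details on the upper bound}
\label{supp:upper}

The counts depend on $u$ only through $K$, and $\vt$ is independent of
$(\bs x,\bs e,\pi,K)$. The chain rule gives
\begin{equation}\label{eq:chain}
\begin{split}
I(\bth;\cD)&\le H(K\mid\bs x)+I(\vt;\cD\mid K),\\
I(\bth;\cY)&=H(K\mid\bs x)-H(K\mid\cY)+I(\vt;\cY\mid K).
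\end{split}
\end{equation}
We bound the three terms other than $H(K\mid\bs x)$ in Lemmas~\ref{lem:ordered},
\ref{lem:smooth} and~\ref{lem:threshold}. These give the remaining inequality in
\eqref{eq:general}, and \eqref{eq:unordered}.

\subsection{Information in the ordered map}

Call a path \emph{decreasing} if each vertex comes earlier in $\pi$ than the one
before it. A given path with $k$ edges is decreasing with probability $1/(k+1)!$.

\begin{lemma}\label{lem:ordered}
On any graph, $I(\vt;\cD\mid K)\le\frac32\log\cW(G)+C$.
\end{lemma}

\begin{proof}
Condition on $(\bs x,K)$, and let $P_\vt$ now denote the law of
$(\pi,\beta\bs1+\bs w)$. By data processing, it suffices to bound the information
in this pair. Let $D_i$ count the decreasing paths of $G$ starting at $i$,
including the trivial one. Then $D_i\ge1+\sum_{j\in\mathcal N(i)}D_j$ and
$\E\sum_iD_i=\cW(G)$. Since $n_ib_i^2\le1$ and $\kappa_i\le1$, the
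Cauchy--Schwarz inequality and induction give $\Var(w_i\mid\pi)\le sD_i$.

Put $R=2+s+1/s+1/\rho+1/(1-\rho)$ and let $|\vt'-\vt|\le1/(2R)$. On this ball,
\[
n_ib_i\le CR,\qquad n_i|\partial_\rho b_i|\le CR^2,\qquad
|\nabla\log(s\kappa_i)|\le CR,\qquad (s\kappa_i)^{-1}\le CR^2(1+n_i).
\]
The conditional means of $\beta+w_i$ under $\vt$ and $\vt'$, given the earlier
coordinates, differ by
\[
(\beta-\beta')(1-n_ib_i')+(b_i-b_i')\sum_{j\in\mathcal N(i)}w_j .
\]
Given $\pi$, the expected KL divergence between the two conditional normal laws is
therefore at most $CR^7D_i|\vt'-\vt|^2$. Summing,
\[
\KL(P_\vt\Vert P_{\vt'})\le CR^7\,\cW(G)\,|\vt'-\vt|^2 .
\]
For any set $B$, Jensen's inequality gives the standard bound
\citep[cf.][]{haussler1997}
\[
\KL\Bigl(P_\vt\,\Big\Vert\int P_{\vt'}\,d\Pi\Bigr)
\le\log\frac1{\Pi(B)}+\sup_{\vt'\in B}\KL(P_\vt\Vert P_{\vt'}).
\]
Take the ball of radius $r=R^{-4}\cW(G)^{-1/2}$ about $\vt$. The supremum is
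bounded, and $\Pi(B)\ge cr^3\exp\{-C(\beta^2+s^2)\}$. Average over $\vt$, using
$\E\log R<\infty$.
\end{proof}

\subsection{Local statistics}

From now on $G$ is tame, and $f=\{i,j\}$ is a tame edge with an arbitrarily fixed
first endpoint $i$. Generate $\pi$ by independent uniform ranks, and generate each
count using an independent uniform variable at its vertex. Let $\ell_f$ be the
length of the longest decreasing path of $G$ starting at $i$ or $j$. As in the
analysis of local algorithms \citep{nguyen2008},
\[
\Pr(\ell_f\ge k)\le\epsilon_k:=\frac{2\Delta_k^k}{(k+1)!},
\qquad\text{and}\qquad
\sum_k(C\Delta_k)^{C(k+1)}\epsilon_k<\infty\quad\text{for every }C .
\]
The event $\{\ell_f<k\}$ depends only on ranks within distance $k$ of $f$. On it,
$(y_i,y_j)$ depends only on the vertex variables within distance $k$ and on the
status of the edges at distance less than $k$.

Fix $\vt$ and a deterministic threshold $t$. Suppose that $X_f$ is a function of
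$(y_i,y_j,e_i,e_j,\zeta_f)$, with $|X_f|\le1$, that vanishes unless $\zeta_f$ lies
in an interval $I$. Put $p=\Pr(\zeta_f\in I)$. For tame edges at distance greater
than $2k$, the variables $X_f\mathbb I(\ell_f<k)$ are independent. Ranks are
independent of covariates, so the covariance of the untruncated variables is at
most $4p\epsilon_k$ in absolute value. At most $(C\Delta_k)^{2k+3}$ edges lie
within distance $2k+2$ of $f$. Hence
\begin{equation}\label{eq:variance}
\Var\Bigl(\sum_{f\text{ tame}}X_f\Bigr)\le Cmp .
\end{equation}
The same argument, with $p=1$, applies conditionally on $(\bs x,K)$.

For $a=1,2$ put $\chi_a(v)=\exp(-a\ee^v)$ and $\psi_i^{(a)}=(1-a/e_i)^{y_i}$, with
$0^0=1$. These statistics lie in $[0,1]$. The Poisson generating function gives
$\E(\psi^{(a)}_i\mid\bs w,\bs e)=\chi_a(\beta+w_i)$. We use the vector
\[
\Psi_f=\bigl(\psi_i^{(1)},\ \psi_i^{(2)},\ \psi_i^{(1)}\psi_j^{(1)}\bigr).
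\]

Fix the retained graph, and let $s\Sigma(\rho)$ be the covariance matrix of
$(w_i,w_j)$ given $\pi$. By \eqref{eq:dagar}, each entry of $\Sigma$ is a sum over
pairs of retained decreasing paths ending at a common vertex. Each term is a
product of factors $b_l$ with $n_l\ge1$ and one factor $\kappa_l$, which equals one
if $n_l=0$. On the closure of the sector
\[
\cU=\{\rho\in\mathbb C:0<|\rho|<2,\ |\arg\rho|<\pi/4\},
\]
we have $|1+(n-1)\rho^2|\ge1$ for $n\ge1$. Thus $\Sigma$ is analytic on $\cU$, and
$\Sigma$ and its first three derivatives are bounded on the closure by
$(C\Delta_{\ell_f})^{C(\ell_f+1)}$. Every moment of this bound is at most a
constant. Moreover,
\begin{equation}\label{eq:origin}
\Sigma(0)=I_2,\qquad \Sigma_{12}'(0)=\mathbb I(f\text{ is retained}).
\end{equation}

Each coordinate of $\E\Psi_f$ has the form
$\Phi(\vt)=\E\,\varphi(\beta\bs1+\sqrt s\,\xi)$. Here $\xi\sim\mathcal N(0,\Sigma)$
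given $\pi$, and $\varphi(v)$ is $\chi_1(v_1)$, $\chi_2(v_1)$ or
$\chi_1(v_1)\chi_1(v_2)$. Each derivative of $\varphi$ is bounded for
$|\operatorname{Im}v_1|,|\operatorname{Im}v_2|\le\pi/4$. Gaussian integration by
parts gives
\begin{equation}\label{eq:heat}
\partial_s\Phi=\frac12\sum_{a,b}\E\bigl[\Sigma_{ab}\,\partial_{ab}\varphi\bigr],
\qquad
\frac1s\,\partial_\rho\Phi=\frac12\sum_{a,b}\E\bigl[\Sigma'_{ab}\,\partial_{ab}\varphi\bigr],
\end{equation}
with $\partial_{ab}\varphi$ evaluated at $\beta\bs1+\sqrt s\,\xi$. In particular,
the first and second derivatives of $\Phi$ are bounded by $C(1+s)$ and $C(1+s)^2$
on $\mathbb R\times[0,\infty)\times[0,1]$.

\subsection{Small values of analytic functions}

Call a continuous function $F(\beta,s,\rho)$ on this set \emph{admissible} if it
has the following properties, with constants depending only on $\Delta$.
\begin{enumerate}
\item[(i)] For each $\rho\in[0,1]$, it extends analytically to
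$|\operatorname{Im}\beta|<\pi/4$, $|\arg s|<\pi/4$, with $|F|\le C$.
\item[(ii)] For every $n$, $|\partial_s^nF(0,s,\rho)|\le C_n$ on $[0,1]^2$.
\item[(iii)] The function $g(\rho)=F(0,0,\rho)$ extends analytically to $\cU$, with
$|g|\le C$, and $|g(\rho)|\ge c\rho$ for $0\le\rho\le c$.
\end{enumerate}
The functions $\partial_\beta\Phi$, $\partial_s\Phi$ and
$s^{-1}\partial_\rho\Phi$ satisfy (i) and (ii). For (ii), iterate \eqref{eq:heat}
and use the moments of $\Sigma$ and $\Sigma'$. For (i), write
$\sqrt s\,\xi=\Sigma^{1/2}\xi'$ and integrate over $\xi'\in\mathbb R^2$ against
$(2\pi s)^{-1}\exp\{-|\xi'|^2/(2s)\}$. This kernel is analytic in $s$, and its
$L^1$ norm is $|s|/\operatorname{Re}s\le\sqrt2$ on the sector.

\begin{lemma}\label{lem:small}
If $F$ is admissible, then $\int\log^+(1/|F|)\,d\Pi\le C$.
\end{lemma}

\begin{proof}
We recall a classical Cartan-type estimate. Let $\phi$ be analytic, with
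$|\phi|\le1/\ee$, on a fixed rectangle containing a compact real interval $I$. Let
$a=\log(1/|\phi(x_0)|)$ for some $x_0\in I$. By Jensen's formula, $\phi$ has
$n\le Ca$ zeros $x_1,\dots,x_n$ in a smaller rectangle around $I$. Dividing by their
Blaschke product and applying Harnack's inequality gives
$|\phi(x)|\ge\ee^{-Ca}\prod_l|x-x_l|$ on $I$. Consequently, using H\"older's
inequality for the second bound,
\begin{equation}\label{eq:cartan}
\int_I\log\frac1{|\phi|}\le Ca,\qquad \int_I|\phi|^{-c/a}\le C .
\end{equation}
If $\phi$ is analytic with $|\phi|\le1/\ee$ on the whole strip
$|\operatorname{Im}x|<\pi/4$, apply the first bound along successive unit intervals.
In each, choose a point where $\log(1/|\phi|)$ is at most its average. This gives
\begin{equation}\label{eq:strip}
\int_x^{x+1}\log\frac1{|\phi|}\le C\ee^{C_0|x-x_0|}\log\frac1{|\phi(x_0)|},
\end{equation}
with absolute constants.

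Rescale so that $|F|,|g|\le1/\ee$, and put $\Lambda=\log(1/|F|)$. By (iii) and
\eqref{eq:cartan} on $[c,1]$, there is a constant $\gamma\in(0,1)$ with
$\int_0^1|g|^{-\gamma}\le C$. Fix an integer $n>2C_0/\gamma$. Fix also $\rho$ with
$\delta=|g(\rho)|>0$.

Let $P$ be the Taylor polynomial of $F(0,\cdot,\rho)$ at zero, of degree $n-1$.
Equivalence of norms on polynomials gives $\max_{[h/\ee,h]}|P|\ge c_n\delta$ for
every $h>0$. By (ii), the remainder is at most $C_nh^n$ for $h\le1$. Hence, for
every $h\le h_0:=c\delta^{1/n}$, some $s\in[h/\ee,h]$ has
$|F(0,s,\rho)|\ge c\delta$. Applying \eqref{eq:strip} in the variable $\log s$, we
obtain, for all $h>0$,
\[
\int_{h/\ee}^h\Lambda(0,s,\rho)\,\frac{ds}s
\le C\max\{1,(h/h_0)^{C_0}\}\log\frac1\delta .
\]
Sum over $h\in\{\ee^k:k\in\mathbb Z\}$ against the half-normal density. The result
is
\[
\int\Lambda(0,s,\rho)\,\Pi(ds)\le C\delta^{-C_0/n}\log(1/\delta)\le C\delta^{-\gamma}.
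\]
Finally, \eqref{eq:strip} in the variable $\beta$ and the normal prior give
$\int\Lambda(\beta,s,\rho)\,\Pi(d\beta)\le C\Lambda(0,s,\rho)$. Integrate over
$\rho$.
\end{proof}

We apply this lemma through the following device, which removes the need for
global identifiability. Let $X$ be a random vector of dimension at most four, and
let $r\in(0,1]$ be random. Let $\iota$ be the least nonnegative integer with
$2^{-\iota}\le r$, and let $B$ be the dyadic cube of side $2^{-\iota}$ containing
$X$. An integer-valued variable $n$ has entropy at most $C+2\E\log(1+|n|)$.
Applying this to $\iota$ and the integer coordinates of $B$ gives
\begin{equation}\label{eq:cube}
H(B)\le C\{1+\E\log(1/r)+\E\log(1+|X|)\}.
\end{equation}
We may therefore reveal $B$ to an estimator at this cost in entropy.

\subsection{The smooth parameters}

\begin{lemma}\label{lem:smooth}
On a tame graph, $I(\vt;\cY\mid K)\ge\frac32\log N-C$.
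\end{lemma}

\begin{proof}
Condition on $(\bs x,K)$. Since $t>Z$, at least $m/4$ tame edges are retained. Let
$\widehat\mu$ be the average of $\Psi_f$ over these edges, and let $\mu(\vt)$ be
its mean. By \eqref{eq:variance},
$\E(|\widehat\mu-\mu(\vt)|^2\mid\vt)\le C/N$.

Consider $F=\det(\partial_\beta\mu,\partial_s\mu,s^{-1}\partial_\rho\mu)$, which
satisfies (i) and (ii). Let $V(\rho)$ and $V_*(\rho)$ be the averages of
$\E\Sigma_{11}$ and $\E\Sigma_{12}$ over the same edges. We have
$\chi_1'(0)=-\ee^{-1}$, $\chi_1''(0)=0$, $\chi_2'(0)=-2\ee^{-2}$ and
$\chi_2''(0)=2\ee^{-2}$. So \eqref{eq:heat} gives
\[
F(0,0,\rho)=\det\begin{pmatrix}
-\ee^{-1}&0&0\\
-2\ee^{-2}&\ee^{-2}V&\ee^{-2}V'\\
-2\ee^{-2}&\ee^{-2}V_*&\ee^{-2}V_*'
\end{pmatrix}
=-\ee^{-5}(VV_*'-V'V_*).
\]
By \eqref{eq:origin}, this equals $-\ee^{-5}$ at $\rho=0$. Its derivative is
bounded, so $F$ is admissible.

The Jacobian of $\mu$ has determinant $sF$, so its least singular value is at least
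$cs|F|/(1+s)^2$. Put $r=c's|F|/(1+s)^4$, with $c'$ small. The bound on second
derivatives gives
\[
|\mu(\vt')-\mu(\vt)|\ge r|\vt'-\vt|\qquad\text{whenever }|\vt'-\vt|\le2r .
\]
Lemma~\ref{lem:small} gives $\E\log(1/r)\le C$. Reveal the cube $B$ associated with
$(\vt,r)$, and let $\widehat\vt$ minimize $|\widehat\mu-\mu(\cdot)|$ over its
closure. Then $|\widehat\vt-\vt|\le2^{\iota+1}|\widehat\mu-\mu(\vt)|$. As $\iota$ is
a function of $\vt$, we have $\E(|\widehat\vt-\vt|^2\mid\iota)\le C4^\iota/N$. The
Gaussian bound on differential entropy and \eqref{eq:cube} give
\[
H(\vt\mid\cY,K)\le H(B)+\tfrac32\E\log(C4^\iota/N)\le C-\tfrac32\log N .
\]
The bound is uniform in $(\bs x,K)$, and $H(\vt)$ is a finite constant.
\end{proof}

\subsection{The threshold}

Write $\E_{\vt,t}$ for expectation when $\vt$ and the threshold are fixed and the
covariates are independent standard normal. For a nonnegative variable $X$, the
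conditional density of $t$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:change}
\E X\le\iint\omega(t)\,(\E_{\vt,t}X^2)^{1/2}\,d\Pi\,dt,\qquad
\omega(t)=\frac{\{\E Z^2\,\mathbb I(Z<t)\}^{1/2}}{t^2}.
\end{equation}
As $Z$ is a median, $Z\le2m^{-1}\sum_f\zeta_f$ and
$\Pr(Z<t)\le2\Pr(\zeta_f<t)\le Ct$. Hence
$\omega(t)\le C\min(t^{-1/2},t^{-2})$, and
$\int\omega(t)\{1+\log(1+t)\}\,dt\le C$.

\begin{lemma}\label{lem:threshold}
On a tame graph, $H(K\mid\cY)\le C$.
\end{lemma}

\begin{proof}
Let $\psi_f$ be the third coordinate of $\Psi_f$. We locate the threshold from the
jump in the mean of $\psi_f$ as a function of $\zeta_f$, using a cumulative sum of
the kind familiar from change-point estimation.

\emph{The size of the jump.}
Define $\nu_1(\vt,t,\zeta)$ as the average over tame edges of
$\E_{\vt,t}(\psi_f\mid\zeta_f=\zeta)$ when $f$ is forced to be retained. Define
$\nu_0$ in the same way with $f$ forced to be removed. Both are locally Lipschitz
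in $\vt$, with constant $C(1+s)$.

They are also $C$-Lipschitz in $(t,\zeta)$. Given $\zeta_f=\zeta$, write
$\bs x=\bs x^\perp\pm\frac\zeta2(\bs1_i-\bs1_j)$, where $\bs x^\perp$ is the
Gaussian projection orthogonal to $\bs1_i-\bs1_j$. Across every other edge, the
difference of $\bs x^\perp$ has variance at least $3/2$. So changing $(t,\zeta)$ by
$h$ changes the status of that edge with probability at most $Ch$. If the nearest
changed edge is at distance $k$, the mean of $\psi_f$ changes by at most
$\epsilon_k$. The total change is at most
$Ch\sum_k(C\Delta_k)^{k+1}\epsilon_k\le Ch$.

Put $\Gamma(\vt,t)=\nu_1(\vt,t,t)-\nu_0(\vt,t,t)$. It vanishes at $s=0$, so
\[
\Gamma/s=\int_0^1(\partial_s\Gamma)(\beta,\tau s,\rho,t)\,d\tau
\]
satisfies (i) and (ii), uniformly in $t$. By \eqref{eq:heat}, its value at
$\beta=s=0$ is $\ee^{-2}$ times the mean change in $\Sigma_{12}$ caused by retaining
$f$. By \eqref{eq:origin}, this value is $\ee^{-2}\rho+O(\rho^2)$. Thus $\Gamma/s$ is
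admissible, and Lemma~\ref{lem:small} gives
\begin{equation}\label{eq:gap}
\sup_t\int\log(1/|\Gamma|)\,d\Pi\le C .
\end{equation}

\emph{The estimator.}
Reveal the cube $B$ associated with $X=(\vt,t)$ and
$r=c|\Gamma|/\{(1+s)(1+t)\}$, where $c$ is small. By \eqref{eq:cube},
\eqref{eq:change} and \eqref{eq:gap}, $H(B)\le C$. Let $(\vt_0,t_0)$ be the lower
corner of $B$, and let $I$ be its closed projection on the $t$ axis. Let $\sigma$ be
the sign of $\Gamma(\vt_0,t_0)$, and let $\bar\nu$ be the mean of $\nu_0$ and
$\nu_1$ at $(\vt_0,t_0,t_0)$. The Lipschitz bounds give
\[
\sigma\{\nu_1(\vt,t,\zeta)-\bar\nu\}\ge|\Gamma|/4,\qquad
\sigma\{\nu_0(\vt,t,\zeta)-\bar\nu\}\le-|\Gamma|/4\qquad(\zeta\in I).
\]
Let $\widehat t$ be the smallest maximizer over $I$ of
\[
S(\tau)=\sum_{f\text{ tame}:\ t_0<\zeta_f\le\tau}\sigma(\psi_f-\bar\nu),
\]
and let $\widehat K$ count all edges with $\zeta_f>\widehat t$. This is a function
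of $(\cY,B)$.

\emph{Its error.}
Work under $\E_{\vt,t}$, so that $B$ is deterministic. The density of $\zeta_f$ is
proportional to $\ee^{-\zeta^2/4}$, and it varies on $I$ by a bounded factor. Let
$n$ be $m$ times its value at $t$. The preceding inequalities and
\eqref{eq:variance} give, for $\tau\in I$,
\[
\E_{\vt,t}\{S(\tau)-S(t)\}\le-c_1n|\Gamma|\,|\tau-t|,\qquad
\Var\{S(\tau)-S(t)\}\le Cn|\tau-t| .
\]
Fix $a\ge1$. The set $\{\tau\in I:a\le n|\tau-t|\le2a\}$ consists of at most two
intervals. Cut each into $L=\lceil C/|\Gamma|\rceil$ equal pieces. For $C$ large,
the number of tame dissimilarities in a piece has mean at most $c_1a|\Gamma|/4$,
and its variance is $O(a)$.

If $S(\tau)\ge S(t)$ somewhere in this set, one of two things happens. Either a
piece contains at least $c_1a|\Gamma|/2$ tame dissimilarities, or
$S(\tau')-S(t)$ exceeds its mean by $c_1a|\Gamma|/2$ at an endpoint $\tau'$ of a
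piece. By Chebyshev's inequality, the probability is at most
$CL/(a\Gamma^2)\le C/(a|\Gamma|^3)$. Summing over $a,2a,4a,\dots$ gives
\[
\Pr(n|\widehat t-t|\ge a)\le C/(a|\Gamma|^3).
\]
The expected number of all dissimilarities in $I$ within $a/n$ of $t$ is at most
$Ca$. Markov's inequality therefore gives
$\Pr(|\widehat K-K|>a^2)\le C/(a|\Gamma|^3)$, and so
\[
\bigl\{\E_{\vt,t}\log^2(1+|\widehat K-K|)\bigr\}^{1/2}\le C\log(\ee/|\Gamma|).
\]
By \eqref{eq:change} and \eqref{eq:gap}, $\E\log(1+|\widehat K-K|)\le C$. Hence
$H(K\mid\cY)\le H(B)+H(K-\widehat K)\le C$.
\end{proof}

It remains to evaluate $H(K\mid\bs x)=\E\log(1/\alpha_K)$, which is at most
$\log(m+1)$. Fix $t>0$ and $\epsilon\in(0,1/2)$. By \eqref{eq:variance} and
Chebyshev's inequality, with probability tending to one there are dissimilarities
within $m^{\epsilon-1}$ of $t$ on both sides. The conditional density of the
threshold is at most $2/t$ near $t$, so then $\alpha_K\le4m^{\epsilon-1}/t$ for
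large $m$. By \eqref{eq:change} and dominated convergence,
$\Pr(\alpha_K>m^{2\epsilon-1})\to0$, uniformly over tame graphs. Thus
$H(K\mid\bs x)=(1+o(1))\log N$. This completes the proof of
Proposition~\ref{prop:fixed}.

\section{Details on Delaunay maps}
\label{supp:delaunay}

Scale the square $\mathcal Q$ to have area $N$. We may assume that $N$ is large.
Degree estimates away from the boundary are classical \citep{bern1991}. We need one
that includes the vertices near the boundary.

\subsection{Degrees}

\begin{lemma}\label{lem:degree}
There are absolute constants such that $\E\,\ee^{cd_1}\le C$.
\end{lemma}

\begin{proof}
Condition on the first point $v$, and let $h$ be its distance from
$\partial\mathcal Q$. For $v'\in\mathcal Q$, let $h'$ be the corresponding distance,
and put
\[
r=|v'-v|,\qquad \lambda=\min\{r,\max(h,h')\},\qquad a(v')=r\lambda/16 .
\]
Consider the two triangles whose base joins $(v+v')/2$ to $v'$ and whose apex is at
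perpendicular distance $\lambda/4$ from $(v+3v')/4$. Each has area $a(v')$. Each lies
in $\mathcal Q$, because distance to the boundary is concave, and in one half of the
disc with diameter $vv'$. Any disc with $v,v'$ on its boundary contains one of these
half-discs. So if $vv'$ is a Delaunay edge, one of the triangles has no sample point
in its interior.

Divide $\mathcal Q$ into shells $R_0=\{r<2\}$ and $R_j=\{2^j\le r<2^{j+1}\}$ for
$j\ge1$. The triangles of $v'$ lie at distances between $r/2$ and $r$ from $v$.
Triangles from shells whose indices differ by at least two are therefore disjoint.
For $k\le N/2-1$, the probability that sample points at $v_1,\dots,v_k$ are all
adjacent to $v$ is consequently at most
\[
2^k\exp\Bigl\{-\frac14\sum_j\max_{v_l\in R_j}a(v_l)\Bigr\},
\]
where an empty maximum is zero.

The part of $R_j$ on which $a\le T$ has area at most $C(1+T)$. Indeed, for $j\ge1$ it
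requires $r^2\le16T$ or $h'\le16T2^{-j}$. Also $a\ge a_j$ on $R_j$, where $a_0=0$ and
$a_j=2^j\min(2^j,h)/16$ for $j\ge1$. It follows that, for $n\ge1$,
\[
\int_{R_j^n}\exp\Bigl\{-\frac14\max_l a(v_l)\Bigr\}\,dv_1\cdots dv_n
\le\ee^{-a_j/8}C^nn! .
\]
Summing over the numbers $k_j$ of points in the shells gives
\[
\E\Bigl[\binom{d_1}k\Bigm|v\Bigr]
\le\sum_{k_0+k_1+\dots=k}\ \prod_{j:\,k_j>0}\ee^{-a_j/8}C_1^{k_j}.
\]
Multiply by $\tau^k$, where $\tau\le\min\{1/4,1/(2C_1)\}$, and sum over $k$. The terms
with $k>N/2-1$ contribute at most $2^N\tau^{N/2-1}\le1/\tau$. Therefore
\[
\E[(1+\tau)^{d_1}\mid v]\le\frac1\tau+\exp\Bigl(2C_1\tau\sum_j\ee^{-a_j/8}\Bigr)
\le\frac1\tau+\exp\bigl[C\tau\{1+\log^+(1/h)\}\bigr].
\]
Since $\Pr(h<\epsilon)\le4\epsilon$, this has bounded mean for a small fixed $\tau$.
\end{proof}

\subsection{Paths}

Every planar graph has an orientation with out-degrees at most three
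\citep{chrobak1991}. As in \citet{hayes2006}, such an orientation controls the norm
of the adjacency matrix. Let $A_d$ be the adjacency matrix of the subgraph induced by
the vertices of degree at most $d$. Then $A_d=O+O^\top$, where $O$ has row sums at
most $3$ and column sums at most $d$. The Riesz--Thorin theorem gives
$\|A_d\|_{4\to4}\le4d^{3/4}$.

Let $L_d$ be the set of vertices of degree $d$. By H\"older's inequality, the number
of directed $k$-edge paths whose largest vertex degree is $d$ is at most
\[
\sum_{l=0}^k\sum_{v\in L_d}(A_d^l\bs1)_v(A_d^{k-l}\bs1)_v
\le(k+1)(4d^{3/4})^k\sqrt{N|L_d|}.
\]
Hence, by Jensen's inequality and Lemma~\ref{lem:degree},
\[
\E\,\cW(G)\le N\sum_{d\ge1}\Pr(d_1=d)^{1/2}\exp(4d^{3/4})\le CN .
\]

\subsection{Tameness}

By Lemma~\ref{lem:degree}, the maximum degree is at most $C\log N$ except with
probability $O(1/N)$. Let $j_0$ be a large constant and put
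$J=\lfloor(\log N)/10\rfloor$. For each integer $j\in[j_0,J]$, fix a grid of squares of
side $j$. Call such a square \emph{irregular} if it lies in $\mathcal Q$ and contains
either no sample point or more than $2j^2$. This has probability at most
$2\ee^{-cj^2}$, even given the location of one point. Call a sample point
\emph{exceptional} if it is within distance $2\ee^J$ of $\partial\mathcal Q$, or within
distance $\ee^j$ of an irregular square of side $j$ for some $j\in[j_0,J]$.

The number $X$ of exceptional points satisfies
\[
\E X\le CN\Bigl(N^{-2/5}+\sum_{j\ge j_0}\ee^{2j-cj^2}\Bigr)\le N/40 .
\]
Resampling one point can change the status only of points within distance $2\ee^J$ of
its old or new location. The Efron--Stein inequality gives
$\Var X\le CN\ee^{4J}\le CN^{7/5}$. Thus $X\le N/20$ except with probability
$O(N^{-3/5})$.

Let $v$ be a point that is not exceptional, and let $j\in[j_0,J]$. A vertex within
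distance $\ee^j/2$ of $v$ has no edge longer than $3j$. Otherwise an empty disc of
diameter $3j$ would touch it, and this disc would contain an empty grid square close to
$v$. Such a vertex therefore has degree at most $Cj^2$. It follows that all vertices
within graph distance $\ee^j/(6j)$ of $v$ have degree at most $Cj^2$.

Given $k$, take $j=\max\{j_0,\lceil2\log(k+3)\rceil\}$, so that $\ee^j/(6j)\ge k+1$. If
$j\le J$, all degrees within graph distance $k+1$ of $v$ are at most $C\log^2(k+3)$. If
$j>J$, the same bound follows from the bound on the maximum degree. Hence every edge at
$v$ is tame, for an absolute $\Delta$. By planarity, at most $3X\le3N/20\le m/4$ edges
have two exceptional endpoints. This proves Proposition~\ref{prop:delaunay}.

\end{document}
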